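\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Int}{Int}

\numberwithin{equation}{section}

\begin{document}
\title{A short construction of families of proper holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drinovec Drnov\v sek and Kali\v snik that
a continuous family $\{J_b\}_{b\in B}$ of complex structures on an open surface $X$
admits a continuous family of proper holomorphic maps $(X,J_b)\to\CC^2$.
The proof repeats one explicit deformation, once for each disc in a cover of $X$.
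It also gives their theorem on proper harmonic maps to $\RR^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of complex structures $\{J_b\}_{b\in B}$ on a smooth open surface $X$ turns $B\times X$
into a family of open Riemann surfaces. Forstneri\v c \cite{F} extended the theorems of Runge and
Mergelyan to continuous functions on $B\times X$ that are holomorphic on each fibre, and he asked
about proper maps in this setting \cite[Problem 8.7 (a)]{F}.
The purpose of this note is to give a short proof of the following theorem of
Drinovec Drnov\v sek and Kali\v snik \cite[Theorem 1.1]{DK}. The terminology is recalled in
Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Suppose that $\{J_b\}_{b\in B}$ is a continuous family of complex structures of class
$C^{(k,\alpha)}$, $k\in\ZZ_+$, $0<\alpha<1$, on a smooth, connected, open, oriented surface $X$,
and that $B$ is metrisable. Then there is a continuous map $F:B\times X\to\CC^2$ all of whose
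restrictions $F(b,\cdot):(X,J_b)\to\CC^2$, $b\in B$, are holomorphic and proper.
\end{theorem}

We also recover their result on harmonic maps \cite[Theorem 1.3]{DK}. For a single complex
structure it goes back to Bo\v zin \cite{Bo} and Forstneri\v c and Globevnik \cite{FG2} on the
disc, and to Alarc\'on and L\'opez \cite{AL} and Andrist and Wold \cite{AW} in general.

\begin{theorem}\label{thm:harmonic}
Under the hypotheses of Theorem \ref{thm:main}, there is a continuous map $H:B\times X\to\RR^2$
all of whose restrictions $H(b,\cdot):(X,J_b)\to\RR^2$ are harmonic and proper.
\end{theorem}

Both theorems follow at once from the next statement, in which the growth is prescribed and
the parameter space is more general.

\begin{theorem}\label{thm:growth}
Let $X$ and $\{J_b\}_{b\in B}$ be as in Theorem \ref{thm:main}, with $B$ any paracompact Hausdorff
space. For every continuous function $\rho:B\times X\to\RR$ there are continuous functions
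$f,g:B\times X\to\CC$ such that $f(b,\cdot)$ and $g(b,\cdot)$ are $J_b$-holomorphic for all $b\in B$ and
\[
|f|^2+\Re g>\rho\quad\text{on } B\times X.
\]
\end{theorem}

The proof in \cite{DK} adapts the method of Alarc\'on and L\'opez \cite{AL} and of Alarc\'on and
Forstneri\v c \cite{AF1}. It exhausts $X$ by sublevel sets of a Morse function and divides their
boundaries into arcs, on which the two components of the map are alternately large. The arcs move
with $b$, are subdivided at each step, and have to be carried across the critical points. Later,
Alarc\'on and Forstneri\v c \cite{AF2} used boundary divisions together with Oka theory and convex
integration to construct families of proper minimal surfaces. When $B$ is a compact Euclidean
neighbourhood retract, this gives Theorem \ref{thm:main} with maps that are also immersions,
a property which we do not consider here.

Our proof needs no Morse function and no division of boundaries, and it is the same for all
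surfaces. The main idea is to replace a pair $(f,g)$ by
\[
\bigl(f+e^{tp},\ g-2he^{tp}\bigr),
\]
where $t=t(b)$ is large, $p$ and $h$ are holomorphic on the fibres, and $h$ is close to $\bar f$
along the curves $\{\Re p=0\}$. Where $\Re p<0$, the pair hardly changes. Where $\Re p>0$, the
function $|f|^2+\Re g$ becomes large. In between, completing a square shows that this function
drops by at most $|h-\bar f|^2$, whatever the value of $t$. We can therefore raise it on any given
disc at an arbitrarily small cost on the discs already treated. The only result on families that
we quote is Forstneri\v c's Runge theorem, for locally constant functions on a fixed compact set.
This is a special case of the Mergelyan theorem on which \cite{DK} is based.

Raising a plurisubharmonic function by pushing a map in complex tangential directions, with a
small loss elsewhere, is an old idea. It underlies the Riemann--Hilbert method of Forstneri\v c and
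Globevnik \cite{FG1,FG2} and the peak function constructions of L\o w, Forstneri\v c,
Stens\o nes, Hakim and Dor; see the introduction and Lemma 2.2 of \cite{DF}. In those works the push
takes place at the boundary of a domain. Here that boundary is replaced by the zero set of $\Re p$,
whose shape need not be controlled, and every map in the construction is defined on all of
$B\times X$.

\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{1,2,\ldots\}$ and $\ZZ_+=\NN\cup\{0\}$. From now on, $X$ is a smooth, connected,
open, oriented surface (Hausdorff and second countable), and $B$ is a paracompact Hausdorff space.
Thus every open cover of $B$ has a subordinate locally finite partition of unity. By Stone's
theorem, all metrisable spaces are allowed.

\begin{definition}
Let $k\in\ZZ_+$ and $0<\alpha<1$. A \textbf{continuous family of complex structures} of class
$C^{(k,\alpha)}$ is a family $J=\{J_b\}_{b\in B}$ of endomorphisms of $TX$, satisfying
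$J_b^2=-\mathrm{Id}$ and inducing the given orientation, such that $b\mapsto J_b|_\Omega$ is a
continuous map into the space of $C^{(k,\alpha)}$ sections over each relatively compact domain
$\Omega\subset X$. A continuous map $f:B\times X\to\CC^m$ is \textbf{$J$-holomorphic} if each
$f(b,\cdot)$ is holomorphic on the Riemann surface $(X,J_b)$.
\end{definition}

We fix such a family and denote by $\cO_J$ the algebra of $J$-holomorphic functions
$B\times X\to\CC$. It contains the continuous functions of $b$ alone, and it is closed under
exponentiation, locally finite sums and locally uniform limits.

A \textbf{closed disc} in $X$ is the preimage of a closed round disc lying in the range of a
smooth chart. A compact set $K\subset X$ is \textbf{Runge} if no component of $X\setminus K$ is
relatively compact. A connected open subset of $X$ stays connected when a point or a closed disc
contained in it is removed. Hence finite sets are Runge, and so is the union of a Runge set and a
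closed disc disjoint from it. We also use the standard fact that $X$ is exhausted by compact Runge
sets.

The following is a special case of \cite[Theorem 1.1]{F}, since a locally constant function is
holomorphic for every complex structure.

\begin{theorem}[Runge theorem for families]\label{thm:Runge}
Let $K\subset X$ be a compact Runge set, $u$ a locally constant complex function on a neighbourhood
of $K$, and $\epsilon>0$. Then there is $h\in\cO_J$ with $|h(b,x)-u(x)|<\epsilon$ for all
$(b,x)\in B\times K$.
\end{theorem}

We need one consequence of it. This could also be deduced from the Mergelyan theorem in \cite{F},
but we give a direct proof, using the idea behind the Shilov--Bishop generalisation of the
Stone--Weierstrass theorem \cite{Bi}.

\begin{proposition}\label{prop:nodal}
Let $p\in\cO_J$ satisfy $\Re p(b,\cdot)\not\equiv0$ for every $b\in B$, let $L\subset X$ be compact,
and set
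\[
\Gamma=\{(b,x)\in B\times L:\Re p(b,x)=0\}.
\]
For every continuous function $\phi:B\times X\to\CC$ and every $\epsilon>0$ there is $h\in\cO_J$
with $|h-\phi|<\epsilon$ on $\Gamma$.
\end{proposition}

\begin{proof}
The function $q=-ip\in\cO_J$ is real on $\Gamma$. We first fix $b\in B$ and approximate $\phi$ on
the compact set $\Gamma_b=\Gamma\cap(\{b\}\times L)$.

Let $s\in\RR$. The holomorphic function $q(b,\cdot)-s$ is not identically zero, so
$\Gamma_b\cap\{q=s\}$ is finite. Theorem \ref{thm:Runge} gives $u_s\in\cO_J$ with
$|u_s-\phi|<\epsilon$ on this finite set. Hence
\[
I_s=\RR\setminus q\bigl(\Gamma_b\cap\{|u_s-\phi|\ge\epsilon\}\bigr)
\]
is an open neighbourhood of $s$, and $|u_s-\phi|<\epsilon$ on $\Gamma_b\cap q^{-1}(I_s)$.
Cover the compact set $q(\Gamma_b)\subset\RR$ by $I_{s_1},\ldots,I_{s_m}$, and take a subordinate
partition of unity $\chi_1,\ldots,\chi_m$ on $q(\Gamma_b)$. Then
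\[
\Bigl|\sum_{j=1}^m\chi_j(q)\,u_{s_j}-\phi\Bigr|<\epsilon\quad\text{on }\Gamma_b.
\]
By the Weierstrass approximation theorem and the compactness of $\Gamma_b$, this remains true when
the $\chi_j$ are replaced by suitable polynomials. The sum then becomes a function $h^b\in\cO_J$
with $|h^b-\phi|<\epsilon$ on $\Gamma_b$.

Since $L$ is compact, the projection $B\times L\to B$ is a closed map. The image of
$\Gamma\cap\{|h^b-\phi|\ge\epsilon\}$ is therefore closed, and its complement $U_b$ is an open
neighbourhood of $b$. If $\{\psi_b\}_{b\in B}$ is a locally finite partition of unity subordinate to
$\{U_b\}_{b\in B}$, then $h=\sum_b\psi_bh^b$ belongs to $\cO_J$ and satisfies
$|h-\phi|\le\sum_b\psi_b|h^b-\phi|<\epsilon$ on $\Gamma$.
\end{proof}

\section{Construction of the proper maps}\label{sec:proof}

Define $\sigma:\CC^2\to\RR$ by $\sigma(z,w)=|z|^2+\Re w$. For all $z,w,c,\lambda\in\CC$ we have
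\begin{equation}\label{eq:square}
\begin{split}
\sigma(z+\lambda,w-2c\lambda)-\sigma(z,w)
&=|\lambda|^2+2\Re\bigl(\lambda(\bar z-c)\bigr)\\
&=|\lambda+z-\bar c|^2-|c-\bar z|^2.
\end{split}
\end{equation}
The next proposition is the whole inductive step.

\begin{proposition}\label{prop:push}
Let $K\subset X$ be a compact Runge set, $D\subset X\setminus K$ a closed disc, and $L\subset X$ a
compact set. Let $\rho:B\times X\to\RR$ be continuous and let $\epsilon>0$. For every
$J$-holomorphic map $F=(f,g):B\times X\to\CC^2$ there is a $J$-holomorphic map
$G:B\times X\to\CC^2$ such that:
\begin{enumerate}
\item[$(a)$] $|G-F|<\epsilon$ on $B\times K$,
\item[$(b)$] $\sigma\circ G>\sigma\circ F-\epsilon$ on $B\times L$,
\item[$(c)$] $\sigma\circ G>\rho$ on $B\times D$.
\end{enumerate}
\end{proposition}

\begin{proof}
After enlarging $L$, we may assume that $K\cup D\subset L$. Apply Theorem \ref{thm:Runge} on
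$K\cup D$ to the function equal to $-1$ near $K$ and to $1$ near $D$. We get $p\in\cO_J$ with
\[
\Re p<0\ \text{ on }B\times K,\qquad \Re p>0\ \text{ on }B\times D.
\]
In particular, $\Re p(b,\cdot)\not\equiv0$ for every $b$, so Proposition \ref{prop:nodal} gives
$h\in\cO_J$ with
\begin{equation}\label{eq:h}
|h-\bar f|^2<\epsilon\quad\text{on }(B\times L)\cap\{\Re p=0\}.
\end{equation}
For $t>0$ put
\[
G^t=\bigl(f+e^{tp},\ g-2he^{tp}\bigr).
\]
By \eqref{eq:square},
\begin{equation}\label{eq:gain}
\sigma\circ G^t-\sigma\circ F=|e^{tp}+f-\bar h|^2-|h-\bar f|^2.
\end{equation}

We claim that each point $y\in B\times L$ has a neighbourhood $V$ in $B\times L$ such that, for all
sufficiently large $t$, the map $G^t$ satisfies $(a)$, $(b)$ and $(c)$ at those points of $V$ to
which they apply. We take $V$ so small that $f$, $g$, $h$ and $\rho$ are bounded on it, and we
consider the sign of $\Re p(y)$.
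\begin{enumerate}
\item If $\Re p(y)<0$, shrink $V$ so that $\sup_V\Re p<0$. Then $V$ misses $B\times D$, and
$e^{tp}\to0$ uniformly on $V$ as $t\to\infty$. So $G^t-F$ and \eqref{eq:gain} tend to $0$ uniformly
on $V$, which gives $(a)$ and $(b)$.

\item If $\Re p(y)>0$, shrink $V$ so that $\inf_V\Re p>0$. Then $V$ misses $B\times K$, and
\eqref{eq:gain} tends to $+\infty$ uniformly on $V$, which gives $(b)$ and $(c)$.

\item If $\Re p(y)=0$, then $y$ lies outside the closed set $B\times(K\cup D)$. By \eqref{eq:h} we
can shrink $V$ so that it misses this set and $|h-\bar f|^2<\epsilon$ on $V$. Now \eqref{eq:gain}
gives $(b)$ for every $t$.
\end{enumerate}
This proves the claim.

Since $L$ is compact, for each $b\in B$ there are an open neighbourhood $U_b$ of $b$ and a number
$t_b>0$ such that $G^t$ satisfies $(a)$--$(c)$ over $U_b$ for all $t\ge t_b$. Take a locally finite
partition of unity $\{\psi_b\}_{b\in B}$ subordinate to $\{U_b\}_{b\in B}$, and consider the
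continuous function $T=\sum_bt_b\psi_b$ on $B$. For any $b'\in B$, the value $T(b')$ is a weighted
average of finitely many numbers $t_b$ with $b'\in U_b$, so it is at least as large as one of them.
Since $(a)$--$(c)$ are pointwise conditions, they hold for the $J$-holomorphic map
$G=(f+e^{Tp},\,g-2he^{Tp})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Choose a locally finite cover $\{D_n\}_{n\in\NN}$ of $X$ by closed discs, and an exhaustion
$\emptyset=R_1\subset R_2\subset\cdots$ of $X$ by compact Runge sets with $R_j\subset\Int R_{j+1}$.
Let $K_n$ be the largest of the sets $R_1,\ldots,R_n$ that is disjoint from $D_n$. Each $R_j$ meets
only finitely many of the discs, so $R_j\subset K_n$ for all large $n$.

Starting from $F_0=0$, Proposition \ref{prop:push} gives $J$-holomorphic maps
$F_n:B\times X\to\CC^2$, $n\in\NN$, such that:
\begin{enumerate}
\item[$(a)_n$] $|F_n-F_{n-1}|<2^{-n}$ on $B\times K_n$,
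\item[$(b)_n$] $\sigma\circ F_n>\sigma\circ F_{n-1}-2^{-n}$ on $B\times(D_1\cup\cdots\cup D_n)$,
\item[$(c)_n$] $\sigma\circ F_n>\rho+1$ on $B\times D_n$.
\end{enumerate}
By the conditions $(a)_n$, the sequence converges uniformly on each $B\times R_j$, so its limit
$F=(f,g)$ is $J$-holomorphic. On $B\times D_n$, the conditions $(c)_n$ and $(b)_m$ for $m>n$ give
\[
|f|^2+\Re g=\sigma\circ F\ \ge\ \sigma\circ F_n-\sum_{m>n}2^{-m}\ >\ \rho.
\]
As the discs cover $X$, the inequality holds on all of $B\times X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a proper continuous function $\tau:X\to[0,\infty)$, and let $F=(f,g)$ be given by
Theorem \ref{thm:growth} for $\rho(b,x)=\tau(x)$. If $b\in B$ and $C\subset\CC^2$ is compact and
nonempty, then the preimage of $C$ under $F(b,\cdot)$ is a closed subset of the compact set
$\{\tau\le\max_C\sigma\}$. Hence $F(b,\cdot)$ is proper.
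\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
Keep $\tau$, $f$ and $g$ from the preceding proof. We use the classical change of coordinates
$(z,w)\mapsto(z,w-z^2)$, which takes the Siegel domain $\{\sigma<0\}$ to a tube. The map
\[
H=(H_1,H_2)=\bigl(\Re f,\ \Re(g-f^2)\bigr)
\]
is continuous, and it is harmonic on each $(X,J_b)$. It satisfies
$2H_1^2+H_2=|f|^2+\Re g>\tau$, so each $H(b,\cdot)$ is proper by the same argument.
\end{proof}

\end{document}
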